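# A short proof of the second-order oracle inequality for shift estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalalyan proved a sharp oracle inequality for the second-order risk of a blockwise Stein estimator of the centre of symmetry of a periodic signal. We give a short, self-contained proof for the same estimator under the same hypotheses. Because the estimator is equivariant, its excess risk is essentially its squared distance from the normalized score, and only the leading order of that distance is needed. The argument also shows that the inequality is an asymptotic equality. We then deduce sharp adaptation over Sobolev balls, and derive the matching minimax lower bound from Pinsker's theorem for every smoothness $\beta>1$.

## 1. The theorem and its background

### The model

We observe
$$dX(x)=f(x-\theta)\,dx+\varepsilon\,dW(x),\qquad |x|\le 1/2,$$
where $f$ is even and 1-periodic, and $\theta\in\Theta\subset[-\tau_0,\tau_0]$ with $\tau_0<1/4$. For $k\ge1$ put $\omega_k=2\pi k$ and $f_k=\sqrt2\int_{-1/2}^{1/2} f(x)\cos(\omega_kx)\,dx$. Write
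$$\|f^{(\beta)}\|^2=\sum_k\omega_k^{2\beta}f_k^2,\qquad I=\|f'\|^2 .$$
For fixed $\beta_*>1$ and $L_*,\rho>0$, let $\mathcal F(\beta_*,L_*,\rho)$ be the class defined by $|f_1|\ge\rho$ and $\|f^{(\beta_*)}\|\le L_*$. On this class, $4\pi^2\rho^2\le I\le L_*^2$.

The Fourier coefficients of the data are
$$Y_k=\sqrt2\int e^{i\omega_kx}\,dX(x)=e^{i\omega_k\theta}y_k,\qquad y_k=u_k+i\varepsilon\eta_k,\qquad u_k=f_k+\varepsilon\xi_k,$$
where all the $\xi_k,\eta_k$ are independent standard normal variables.

### The estimator

Put $\ell=\log\varepsilon^{-5}$ and $\delta=\varepsilon\log\varepsilon^{-2}=\frac25\varepsilon\ell$. Dalalyan [D] uses the cutoff $N_D=\lfloor(\varepsilon^2\ell)^{-1/(2\beta_*+1)}\rfloor$. More generally, we allow any $N$ such that, for a fixed $c>0$ and all small $\varepsilon$,
$$\varepsilon^{-c}\le N\le\varepsilon^{c-2/3}.\tag{1}$$

Partition $\{1,\dots,N\}$ into consecutive intervals $B_1,\dots,B_J$ of lengths $T_j$. Let $T=\min_jT_j$, $\varphi_j=\sqrt{24\ell/T_j}$ and $\varphi=\max_j\varphi_j$. Define
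$$b_j=\sum_{k\in B_j}\omega_k^2f_k^2,\qquad s_j=\varepsilon^2\sum_{k\in B_j}\omega_k^2,\qquad Q_j=\sum_{k\in B_j}\omega_k^2|Y_k|^2 .$$
The oracle filter $h^*$ and the penalized Stein filter $\hat h$ vanish for $k>N$. On $B_j$ they take the values
$$h_j^*=\frac{b_j}{b_j+s_j},\qquad \hat h_j=\Big(1-\frac{(1+\varphi_j)s_j}{(Q_j-2s_j)_++s_j}\Big)_+ .$$
The index $j$ always denotes a block and $k$ a frequency.

The preliminary estimator is $\bar\theta=(2\pi)^{-1}\arctan(\operatorname{Im}Y_1/\operatorname{Re}Y_1)$. The estimator $\hat\theta$ maximizes
$$\Phi(\tau)=\frac12\sum_k\hat h_k\big(\operatorname{Re}(Y_ke^{-i\omega_k\tau})\big)^2\qquad\text{over }|\tau-\bar\theta|\le\delta .$$

Finally, let
$$R[f,h]=\sum_k\omega_k^2\big((1-h_k)^2f_k^2+\varepsilon^2h_k^2\big),\qquad R=R[f,h^*].$$
The filter $h^*$ minimizes $R[f,\cdot]$ among the blockwise constant filters supported in $\{1,\dots,N\}$.

**Theorem 1** ([D, Theorem 1]). *If $\log\varepsilon^{-1}=o(T)$, then as $\varepsilon\to0$, uniformly in $\theta\in\Theta$ and $f\in\mathcal F(\beta_*,L_*,\rho)$,*
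$$\varepsilon^{-2}I\;\mathbf E(\hat\theta-\theta)^2\le1+(1+o(1))\frac RI .$$

### Previous work

Dalalyan, Golubev and Tsybakov [DGT] obtained the second-order risk expansion for deterministic filters, and the minimax lower bound, for smoothness at least 2. Castillo [C] proved analogues for period estimation. Dalalyan [D] proved Theorem 1 and deduced sharp adaptation from it.

We know of no other proof of Theorem 1. The proof in [D] rests on three propositions and thirteen lemmas. It localizes the maximizer, expands the likelihood equation with a third-derivative remainder, and writes $\hat\theta-\theta$ as a ratio. It then follows the numerator, the denominator and their correlation to relative accuracy $o(R)$.

### What is new

Let $Z$ be the score divided by the Fisher information. We show that equivariance gives
$$\mathbf E(\hat\theta-\theta)^2=\varepsilon^2/I+\mathbf E(\hat\theta-\theta-Z)^2+o(\varepsilon^2R).$$
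The second-order term is now a square, so it suffices to know the curvature of $\Phi$ to accuracy $o(\sqrt R)$ instead of $o(R)$. That accuracy follows deterministically from the concentration bound that controls the filter, together with a bound on the largest noise coordinate. No third derivative, ratio expansion or numerator–denominator correlation appears. We do not even have to show that the maximizer is a critical point.

For unbiased estimators, the displayed decomposition is the classical identity behind the Cramér–Rao inequality. The interpretation of $R[f,h]$ as a risk for estimating $f'$ is in [DGT]. From [D] we keep two ideas, both proved again below: the penalty forces $\hat h\le h^*$, and $\hat h$ is even in each $\eta_k$.

Section 2 is the complete proof of Theorem 1. Section 3 adds complements, including the reverse inequality. Section 4 treats the minimax results of [D], with a new proof of the lower bound.

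## 2. Proof of Theorem 1

Throughout, $\varepsilon$ is small. Constants $C$ and all order symbols are uniform in $\theta$ and $f$, and $\|\cdot\|_p$ is the $L^p(\mathbf P)$ norm. The hypothesis says that $\varphi\to0$.

Block $j$ contributes $(1-h_j^*)b_j=h_j^*s_j$ to $R$. Hence
$$R=\sum_k(1-h_k^*)\omega_k^2f_k^2\ \ge\ \sum_jh_j^*s_j.\tag{2}$$
Since $b_1\ge4\pi^2\rho^2$ and $s_1\to0$, we have $R\ge s_1/2\ge\varepsilon^2T^3$. Comparison with the filter $\mathbf 1_{k\le N}$ gives $R\le C(\varepsilon^2N^3+N^{2-2\beta_*})$, which by (1) is bounded by a positive power of $\varepsilon$. Therefore
$$\varepsilon^2\ell^3\le\varphi^6R,\qquad \ell^2\sqrt R\to0.\tag{3}$$

Let $F$, $\bar t$ and $t$ denote $\Phi$, $\bar\theta$ and $\hat\theta$ computed from $(y_k)$ in place of $(Y_k)$. In case of ties, let $t$ be the smallest maximizer. The filter $\hat h$ is unchanged, because $|y_k|=|Y_k|$. Put
$$S=\varepsilon^{-1}\sum_k\omega_kf_k\eta_k,\qquad Z=\varepsilon^2S/I\sim\mathcal N(0,\varepsilon^2/I).$$
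With $d_j=\sqrt{s_j(b_j+s_j)}$, define the events
$$\mathcal E=\{|Q_j-b_j-2s_j|\le\varphi_jd_j\text{ for all }j\},$$
$$A=\mathcal E\cap\Big\{\max_{k\le N}(\xi_k^2+\eta_k^2)\le2\ell\Big\}\cap\{IZ^2\le2\varepsilon^2\ell\}.$$
On $A$, both $\bar t$ and $Z$ are $O(\varepsilon\sqrt\ell)$, so
$$|\bar t|\le\delta/4,\qquad |Z|\le\delta/4 .\tag{4}$$

**Lemma 1 (the filter).** *We have $\mathbf P(A^c)\le\varepsilon^4$. On $\mathcal E$,*
$$0\le h_j^*-\hat h_j\le\min\{h_j^*,\ 4\varphi(1-h_j^*)\}.\tag{5}$$

*Proof.* We use the standard Chernoff bound for sums of squared Gaussians (cf. [LM]). If $G\sim\mathcal N(\mu,\sigma^2)$ and $2|\lambda|\sigma^2<1$, then
$$\log\mathbf Ee^{\lambda(G^2-\mathbf EG^2)}=\frac{2\lambda^2\sigma^2\mu^2}{1-2\lambda\sigma^2}-\frac12\log(1-2\lambda\sigma^2)-\lambda\sigma^2\le\frac{\lambda^2\sigma^2(2\mu^2+\sigma^2)}{1-2|\lambda|\sigma^2}.$$
The variable $Q_j$ has mean $b_j+2s_j$ and is a sum of $2T_j$ independent squares of this kind. Each has $\sigma^2=\varepsilon^2\omega_k^2\le3s_j/T_j$. Indeed, for $m=\max B_j$,
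$$\sum_{k\in B_j}k^2\ge\int_{m-T_j}^mx^2\,dx\ge T_jm^2/3.$$
Take $\lambda=\pm\varphi_jT_j/(12d_j)$. Since $s_j\le d_j$, we have $2|\lambda|\sigma^2\le\varphi/2$, and thus
$$\log\mathbf Ee^{\lambda(Q_j-\mathbf EQ_j)}\le\frac{6\lambda^2d_j^2/T_j}{1-\varphi/2}=\frac{\ell}{1-\varphi/2},\qquad |\lambda|\varphi_jd_j=2\ell .$$
By Markov's inequality, each condition in $\mathcal E$ fails with probability at most $2\varepsilon^{5-o(1)}$. The other conditions in $A$ fail with total probability at most $(N+2)\varepsilon^5$. As $J\le N\le\varepsilon^{-2/3}$, the first claim follows.

On $\mathcal E$, the denominator in $\hat h_j$ differs from $b_j+s_j$ by at most $\varphi_jd_j\le\varphi_j(b_j+s_j)$. Hence
$$1-h_j^*\le1-\hat h_j\le\frac{1+\varphi_j}{1-\varphi_j}(1-h_j^*)\le(1+4\varphi)(1-h_j^*).$$
Together with $\hat h_j\ge0$, this gives (5). ∎

**Lemma 2 (curvature).** *On $A$, for all $|\tau|\le2\delta$,*
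$$|F''(\tau)+I|\le K:=C(\varphi\sqrt R+\ell^2R)=o(\sqrt R).$$

*Proof.* Put $w_k=y_ke^{-i\omega_k\tau}$. Then
$$F'(\tau)=\sum_k\hat h_k\omega_k\operatorname{Re}w_k\operatorname{Im}w_k,\qquad F''(\tau)=\sum_k\hat h_k\omega_k^2\big(2(\operatorname{Im}w_k)^2-|y_k|^2\big),$$
so that
$$F''(\tau)+I=\sum_k(1-\hat h_k)\omega_k^2f_k^2-\sum_j\hat h_j(Q_j-b_j)+2\sum_k\hat h_k\omega_k^2(\operatorname{Im}w_k)^2 .$$
We bound the three sums using (2) and (5). The first lies between $0$ and $(1+4\varphi)R$. By the Cauchy–Schwarz inequality, the second has absolute value at most
$$\sum_jh_j^*(2s_j+\varphi d_j)\le2R+\varphi\sum_j\sqrt{h_j^*s_j}\sqrt{b_j}\le2R+\varphi\sqrt{RI}.$$
For $k\le N$ we have $|\operatorname{Im}w_k|\le\omega_k|f_k||\tau|+\varepsilon\sqrt{2\ell}\le C\varepsilon\ell$. So the third sum is at most $C\ell^2\sum_jh_j^*s_j\le C\ell^2R$. Finally, $K=o(\sqrt R)$ by (3). ∎

**Lemma 3 (Pythagoras).** *We have $\|t\|_4\le C\varepsilon\ell$ and*
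$$\mathbf E(\hat\theta-\theta)^2=\varepsilon^2/I+\|t-Z\|_2^2+O(\varepsilon^4\ell^3).$$

*Proof.* We have $|t|\le2\delta$ on $A$ and $|t|\le1$ always. With Lemma 1, this bounds $\|t\|_4$.

Note that $\Phi(\tau)=F(\tau-\theta)$. On $A$ we have $\bar\theta=\theta+\bar t$, and the maximizer is unique by Lemma 2, so $\hat\theta-\theta=t$. Since $|\hat\theta-\theta|\le1$,
$$\mathbf E(\hat\theta-\theta)^2=\mathbf Et^2+O(\varepsilon^4),$$
however ties are broken. We may therefore take $\hat\theta$ to be the smallest maximizer too.

Now let $\theta$ be any real number. The function $F$ has period $1/2$, and $\bar\theta\equiv\theta+\bar t\pmod{1/2}$ almost surely. Hence $\hat\theta\equiv\theta+t\pmod{1/2}$, and
$$\mathbf E_\theta\sin(4\pi\hat\theta)=\mathbf E\sin\big(4\pi(\theta+t)\big).$$
The law of $t$ does not depend on $\theta$. The left side integrates a fixed bounded function against the Gaussian density of $(Y_1,\dots,Y_N)$. The logarithmic derivative of this density at $\theta=0$ is the sum of the first $N$ terms of $S$. The remaining terms of $S$ are centred and independent of $t$. Differentiating at $\theta=0$ therefore gives
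$$\mathbf E[S\sin(4\pi t)]=4\pi\,\mathbf E\cos(4\pi t).$$
Using $|\sin x-x|\le|x|^3$, $|1-\cos x|\le x^2$ and $\|S\|_4\le C/\varepsilon$, we obtain
$$|\mathbf E[tS]-1|\le C\big(\|t\|_4^3\|S\|_4+\|t\|_4^2\big)\le C\varepsilon^2\ell^3 .$$
Thus $\mathbf E[(t-Z)Z]=(\varepsilon^2/I)(\mathbf E[tS]-1)=O(\varepsilon^4\ell^3)$. Expanding $t^2=(Z+(t-Z))^2$ completes the proof. ∎

**Proof of Theorem 1.** By Lemma 3 and (3), it suffices to show that $\|t-Z\|_2\le(1+o(1))\,\varepsilon\sqrt R/I$.

Put $e_k=\mathbf 1_{\mathcal E}(\hat h_k-h_k^*)$ and
$$U=\sum_k\omega_k(h_k^*u_k-f_k)\eta_k,\qquad V=\sum_k\omega_ke_ku_k\eta_k .$$
By independence, $\|U\|_2^2=R$. Changing the sign of any one $\eta_k$ leaves $\hat h$ and $\mathcal E$ unchanged, so the terms of $V$ are orthogonal. By (5), $e_k^2\le4\varphi h_k^*(1-h_k^*)$. Hence
$$\|V\|_2^2\le4\varphi\sum_jh_j^*(1-h_j^*)(b_j+s_j)=4\varphi\sum_jh_j^*s_j\le4\varphi R.\tag{6}$$

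On $A$ we have $F'(0)-IZ=\varepsilon(U+V)$, so Lemma 2 gives
$$|F'(Z)-\varepsilon(U+V)|\le K|Z|.\tag{7}$$
By (4), the window $[\bar t-\delta,\bar t+\delta]$ contains $Z$ and lies in $[-2\delta,2\delta]$. Since $t$ maximizes $F$ on this window, $F'(t)(t-Z)\ge0$. By Lemma 2,
$$(I-K)(t-Z)^2\le\big(F'(Z)-F'(t)\big)(t-Z)\le F'(Z)(t-Z).$$
Consequently, on $A$,
$$(I-K)|t-Z|\le\varepsilon|U+V|+K|Z|.\tag{8}$$
Off $A$, Hölder's inequality gives $\|(t-Z)\mathbf 1_{A^c}\|_2\le\|t-Z\|_4\,\mathbf P(A^c)^{1/4}\le C\varepsilon^2\ell$. Altogether,
$$\|t-Z\|_2\le\frac{\varepsilon\|U+V\|_2+C\varepsilon K}{I-K}+C\varepsilon^2\ell=(1+o(1))\frac{\varepsilon\sqrt R}{I},\tag{9}$$
by (3), (6) and $K=o(\sqrt R)$. ∎

## 3. Complements

**Proposition 2.** *Theorem 1 holds with equality.*

*Proof.* Work on $A$. If $t$ is interior to the window, then $F'(t)=0$, so $(I+K)|t-Z|\ge|F'(Z)|$. Otherwise $|t-Z|\ge\delta/2$ by (4), so $(I+K)|t-Z|\ge\varepsilon$. In both cases, by (7),
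$$(I+K)|t-Z|\ge\varepsilon\min(|U|,1)-\varepsilon|V|-K|Z| .$$

Given $(\xi_k)$, the variable $U$ is centred normal with variance $\Sigma=\sum_k\omega_k^2(h_k^*u_k-f_k)^2$. Every normal variable $G$ satisfies $\|G^2\|_2\le\sqrt3\,\mathbf EG^2$. Minkowski's inequality thus gives $\mathbf EU^4=3\|\Sigma\|_2^2\le9R^2$. Since $0\le|U|-\min(|U|,1)\le U^2$,
$$\|\mathbf 1_A\min(|U|,1)\|_2\ge\sqrt R-3R-\varepsilon^2 .$$
Hence $\|t-Z\|_2\ge(1-o(1))\varepsilon\sqrt R/I$, and Lemma 3 applies. ∎

**Remark (rate).** The upper bound in Theorem 1 holds with $C(\varphi+\ell^2\sqrt R)$ in place of $o(1)$. By (3), (6) and (9), it suffices to check that $|\mathbf E[UV]|\le C\varphi R$. Sign symmetry gives
$$\mathbf E[UV]=\sum_j\mathbf E\Big[e_j\sum_{k\in B_j}\omega_k^2\eta_k^2\big(-(1-h_j^*)f_k^2+h_j^*\varepsilon^2\xi_k^2+(2h_j^*-1)\varepsilon f_k\xi_k\big)\Big].$$
As $|e_j|\le4\varphi$, the first two terms contribute at most $8\varphi h_j^*s_j$ in absolute value. The block sum of the third term has $L^2$ norm at most $3\sqrt{s_jb_j/T}$, and $e_j^2\le4\varphi h_j^*(1-h_j^*)$. So it contributes at most $6\sqrt{\varphi/T}\,h_j^*s_j\le6\varphi h_j^*s_j$. Now use (2).

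For the blocks of [D] described below, this bound is $O(\sqrt{\ell/T})$, the order announced in [D, Remark 4].

**Remark (other preliminary estimators).** One may replace $\bar\theta$ by any bounded estimator that is within $\delta/4$ of $\theta$ with probability $1-O(\varepsilon^4)$. On the intersection of that event with $A$, strict concavity shows that $\hat\theta$ is unchanged unless $|t|\ge3\delta/4$. By (8), this forces $|U|+|V|\ge\ell/C$. By Markov's inequality, the risk changes by at most
$$C\delta^2\ell^{-2}(\mathbf EU^4+\mathbf EV^2)+C\varepsilon^4=o(\varepsilon^2R).$$

## 4. Monotone oracles and sharp minimax adaptation

Let $\gamma=\max(1,\max_js_{j+1}/s_j)$. For every nonincreasing $h\in[0,1]^N$, extended by zero,
$$R\le\gamma R[f,h]+s_1.\tag{10}$$
This is the comparison of Cavalier and Tsybakov [CT], also used in [D]. To prove it, replace $h$ on each block by its value at the left end of the block. The bias term does not increase. The new variance term is at most $s_1$ on $B_1$, and on $B_{j+1}$ it is at most $\gamma$ times the old variance term on $B_j$. Theorem 1 and (10) together give the oracle inequality for monotone filters.

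Now fix $\beta^*>\beta>1$ and $L>0$. Fix an even 1-periodic $\bar f$ with $\bar f_1\ne0$ and $\|\bar f^{(\beta^*)}\|<\infty$, and put $\bar I=\|\bar f'\|^2$. For $\Delta=\Delta_\varepsilon\to0$, define the following sets of even 1-periodic functions:
$$\mathcal W=\{v:\|v^{(\beta)}\|^2\le L\},\qquad\mathcal V=\{\bar f+v:\ v\in\mathcal W,\ \|v\|\le\Delta\}.$$
Put
$$\mathcal M(\tilde\theta)=\sup_{\theta\in\Theta,\,f\in\mathcal V}\varepsilon^{-2}\|f'\|^2\,\mathbf E(\tilde\theta-\theta)^2,\qquad n=\varepsilon^{-2/(2\beta+1)},$$
$$r=\frac13\Big(\frac{\beta-1}{2\pi(\beta+2)}\Big)^{\frac{2\beta-2}{2\beta+1}}\big(L(2\beta+1)\big)^{\frac3{2\beta+1}}\,\varepsilon^{\frac{4\beta-4}{2\beta+1}}\ \asymp\ \varepsilon^2n^3=n^{2-2\beta}.$$
Hölder's inequality gives $\|v'\|\le\|v\|^{1-1/\beta}\|v^{(\beta)}\|^{1/\beta}$. Therefore
$$\sup_{f\in\mathcal V}\|f'-\bar f'\|\to0.\tag{11}$$

**Theorem 3** (cf. [D, Theorem 2]).

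(a) *If $\ell=o(T)$, $T_1=o(n)$, $\gamma\to1$ and $n=o(N)$, then*
$$\mathcal M(\hat\theta)\le1+(1+o(1))\,r/\bar I.$$

(b) *If $\Theta$ contains a fixed nondegenerate interval and $\Delta n^\beta\to\infty$, then, with the infimum over all estimators,*
$$\inf_{\tilde\theta}\mathcal M(\tilde\theta)\ge1+(1+o(1))\,r/\bar I.$$

The blocks of [D] have $T_1=\nu=\lfloor e^{\sqrt{\log N}}\rfloor$ and $T_j=\nu q(1+q)^{j-1}+O(1)$ for $j\ge2$, where $q=\nu^{-1/3}$. Uniformly over the complete blocks with $j\ge2$, we have $s_j\sim4\pi^2\varepsilon^2q\nu^3(1+q)^{3(j-1)}$. Also $s_2=o(s_1)$, so $\gamma\to1$. A truncated last block that violates $\ell=o(T)$ is excluded by hypothesis in [D], and under (1) it can simply be dropped. Thus (a) applies to Dalalyan's estimator, with $N=N_D$, for every $\beta>\beta_*$ and $L>0$. The endpoint $\beta=\beta_*$ is discussed after the proof.

We use one classical nonparametric result, which [D] also uses.

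**Pinsker's theorem** ([P], [BL]; the constant is displayed in [DGT, (25)–(30)]). *Given the observations $v_k+\varepsilon\xi_k$, $k\ge1$,*
$$\inf_{\hat a}\sup_{v\in\mathcal W}\mathbf E\sum_k(\hat a_k-\omega_kv_k)^2=(1+o(1))\,r.$$
*Moreover, for a suitable $n'\asymp n$, the filter $\lambda_k=(1-(k/n')^{\beta-1})_+$ satisfies $\sup_{v\in\mathcal W}R[v,\lambda]=(1+o(1))\,r$.*

*Proof of (a).* As in [DGT] and [D], we modify Pinsker's filter at low frequencies. Let $m=\lfloor n/\ell\rfloor$, and put $h_k=1$ for $k\le m$ and $h_k=\lambda_k$ otherwise. This filter is nonincreasing and supported in $\{1,\dots,N\}$. By the triangle inequality, uniformly in $v\in\mathcal W$,
$$R[\bar f+v,h]^{1/2}\le\big(R[v,\lambda]+C\varepsilon^2m^3\big)^{1/2}+Cm^{1-\beta^*}\le(1+o(1))\sqrt r .$$
Also $s_1\le C\varepsilon^2T_1^3=o(r)$. For small $\varepsilon$, the set $\mathcal V$ lies in a fixed class $\mathcal F(\beta,L',\rho')$. Now apply Theorem 1, (10) and (11). ∎

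*Proof of (b).* We turn an arbitrary estimator $\tilde\theta$ into an estimator of $f'$.

Restrict attention to perturbations $v$ of mean zero. The zeroth Fourier coefficient of the data then has a known law and is independent of the others. Averaging it out, and clipping $\tilde\theta$ to $[-1/4,1/4]$, does not increase the risk. So we may assume that $\tilde\theta$ is a bounded function of $(Y_k)_{k\ge1}$.

Draw $\theta$, independently of the noise, from a fixed $C^1$ density $p$ supported in $\Theta$ with $\mathcal J=\int p'^2/p<\infty$. A rescaled squared cosine will do. For fixed $f$, the Gaussian likelihood has score $S$, so $\frac{d}{d\theta}\mathbf E_\theta\tilde\theta=\mathbf E_\theta[(\tilde\theta-\theta)S]$. Integrating by parts, as in the proof of van Trees' inequality [GL], gives
$$\mathbf E\big[(\tilde\theta-\theta)\big(S+p'(\theta)/p(\theta)\big)\big]=1.\tag{12}$$

Put $\eta_0=p'(\theta)/(p(\theta)\sqrt{\mathcal J})$, $a_0=\varepsilon\sqrt{\mathcal J}$, and $a_k=\omega_kf_k$ for $k\ge1$. The variables $(\eta_k)_{k\ge0}$ are orthonormal, and $(\theta,\eta)$ is independent of $u=(u_k)$. Define
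$$g_k(u)=\varepsilon^{-1}\,\mathbf E[(\tilde\theta-\theta)\eta_k\mid u],\qquad k\ge0.$$
Since $Y_k=e^{i\omega_k\theta}(u_k+i\varepsilon\eta_k)$, this is an integral against the known law of $(\theta,\eta)$. In particular, the map $u\mapsto g(u)$ does not depend on $f$.

In the Hilbert space of square-summable sequences, (12) says that $\mathbf E\langle g,a\rangle=1$. Bessel's inequality, applied conditionally on $u$, gives $\mathbf E\|g\|^2\le\mathcal M(\tilde\theta)/I$. Let $\iota(x)=x/\|x\|^2$ denote inversion in the unit sphere. As $\|a\|^2=I+\varepsilon^2\mathcal J$,
$$\mathbf E\|g-\iota(a)\|^2=\mathbf E\|g\|^2-\frac1{\|a\|^2}\le\frac{\mathcal M(\tilde\theta)-1+C\varepsilon^2}{I}.\tag{13}$$

Inversion is an involution, and $\|\iota(x)-\iota(x')\|=\|x-x'\|/(\|x\|\,\|x'\|)$. By (11), all possible values of $\iota(a)$ lie in a known closed ball of radius $o(1)$ around $\iota(\bar a)$, where $\bar a=(0,\omega_1\bar f_1,\omega_2\bar f_2,\dots)$. On this ball, $\iota$ is Lipschitz with constant $(1+o(1))\bar I$.

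Project $g$ onto the ball, which does not increase its distance to $\iota(a)$, and then apply $\iota$. By (13), the resulting estimator $\hat a(u)$ satisfies
$$\sup_f\mathbf E\|\hat a-a\|^2\le(1+o(1))\,\bar I\,\big(\mathcal M(\tilde\theta)-1+C\varepsilon^2\big),\tag{14}$$
where the $o(1)$ does not depend on $\tilde\theta$.

It remains to bound the left side of (14) from below. Take $m=\lceil(\sqrt L/\Delta)^{1/\beta}\rceil=o(n)$. For any $v\in\mathcal W$, deleting the coefficients of index at most $m$ leaves a function of norm at most $\Delta$.

Given the observations $v_k+\varepsilon\xi_k$, estimate the first $m$ coordinates $\omega_kv_k$ by $\omega_k(v_k+\varepsilon\xi_k)$. This costs $O(\varepsilon^2m^3)=o(r)$. For the other coordinates, replace the first $m$ observations by fresh noise, add $(\bar f_k)$, apply $\hat a$, and subtract $(\omega_k\bar f_k)$. The fresh noise can be averaged out by Jensen's inequality.

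By Pinsker's theorem, the left side of (14) is therefore at least $(1-o(1))r$. Since $\varepsilon^2=o(r)$, part (b) follows. ∎

### Comparison with the printed statements

Theorem 1 is the statement in [D], with more freedom in the cutoff. Its consequences, as printed in the arXiv version of [D], need four small corrections, which are incorporated above.

1. **The radius.** The constant in $r$ corresponds to $\|v^{(\beta)}\|^2\le L$, as in [DGT] and in the proofs of [D]. The square is missing from the definition in [D].

2. **The first block.** Corollary 1 of [D] omits the term $s_1$ of (10). For $f=\sqrt2\rho\cos(2\pi x)$, the best monotone filter has $R[f,h]=O(\varepsilon^2)$, whereas $R\ge\varepsilon^2T^3$. By Proposition 2, the term cannot be dropped.

3. **The endpoint $\beta=\beta_*$.** With $N=N_D$, the upper bound can fail there. Let $v$ have the single nonzero coefficient $v_{N+1}=\pm\sqrt L\,\omega_{N+1}^{-\beta}$, with the sign of $\bar f_{N+1}$. If $\Delta\to0$ slowly, then $\bar f+v\in\mathcal V$ and
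$$R\ge L\omega_{N+1}^{2-2\beta}\asymp r\,\ell^{(2\beta-2)/(2\beta+1)}.$$
By Proposition 2, the second-order term is then not $O(r)$. The cutoff $N=\lfloor(\ell/\varepsilon^2)^{1/(2\beta_*+1)}\rfloor$ satisfies (1), and with it Theorem 3(a) covers every $\beta\ge\beta_*$.

4. **The lower bound.** [D] quotes it from [DGT, Theorem 2] without repeating the hypotheses on $\Theta$ and $\Delta$. Some such hypotheses are necessary: the bound is false if $\Theta$ is a point or if $\Delta=0$. In [DGT], $\Theta$ is an interval, $\beta\ge2$, and $\Delta^2n^{2\beta-\alpha}\to\infty$ for some $\alpha>0$. The hypotheses of Theorem 3(b) are weaker than these.
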